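\documentclass[12pt]{amsproc}
\usepackage{amsmath, amsthm, amssymb, booktabs}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{Hemisystems of every strength in the symplectic polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $t\ge 1$, every odd prime power $q$ and every $d\ge 4t(4t+1)$, we construct a set of maximals of $\cW(2d-1,q)$ containing exactly half of the maximals on each totally isotropic $t$-space. The method also halves the subspaces of dimension close to the rank, in all six types of finite classical polar space.
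\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a finite classical polar space of rank $d$. By a \emph{$k$-space} of $\cP$ we mean a totally isotropic (or totally singular) subspace of vector dimension $k$. We write $\cM_k$ for the set of $k$-spaces, and call the $d$-spaces \emph{maximals}. For $t<k$, a subset $H$ of $\cM_k$ is a \emph{halving of strength $t$} if every $t$-space lies in as many members of $H$ as of $\cM_k\setminus H$. A halving of the maximals is a \emph{hemisystem of strength $t$}. Hemisystems in the usual sense are those of strength $1$.

A halving of strength $t$ is a $t$-design in $\cP$ \cite{KSW}, and a hemisystem of strength $t$ is a regular system in the sense of Segre \cite{Segre}. The two families of maximals of a hyperbolic quadric are hemisystems of strength $d-1$. In the other polar spaces it has been difficult to go beyond strength $1$. Cossidente, Marino, Pavese and Smaldore \cite{CMPS} point out that only sporadic regular systems of higher strength were known there. To our knowledge, all published hemisystems with $t\ge2$ outside the hyperbolic quadrics have $t=2$ and small rank \cite{BLL, KSW}. The symplectic spaces have looked particularly unpromising: neither $\cW(5,3)$ nor $\cW(5,5)$ has a hemisystem of strength $2$ \cite{BLL}.

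We show that the symplectic spaces have hemisystems of every strength.

\begin{theorem}\label{main}
Let $q$ be an odd prime power and let $t\ge 1$. Then $\cW(2d-1,q)$ has a hemisystem of strength $t$ for all $d\ge 4t(4t+1)$. If $t=1$, then it has one for all $d\ge2$.
\end{theorem}

The construction is explicit. It applies to the other polar spaces, and also to subspaces that are not maximal.

\begin{theorem}\label{general}
Let $q$ be odd, let $t\ge1$ and $j\ge 0$, and let $\cP$ be a polar space whose rank $d$ satisfies the bound in Table~\ref{tab}. Put $k=d-j$. Then $\cM_k$ has at least $2^{c|\cM_k|}$ halvings of strength $t$, where $c=q^{-2(2t+1)^2}$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccl}
\toprule
$\cP$ & $n=\dim V$ & $n-2k$ & Bound on $d$\\
\midrule
$\mathcal{Q}^+(2d-1,q)$ & $2d$ & $2j$ & $d\ge t(2j+1)+1$\\
$\mathcal{Q}(2d,q)$ & $2d+1$ & $2j+1$ & $d\ge 2t(j+1)$\\
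$\mathcal{Q}^-(2d+1,q)$ & $2d+2$ & $2j+2$ & $d\ge t(2j+3)-1$\\
$\mathcal{H}(2d-1,q^2)$ & $2d$ & $2j$ & $d\ge 2t(2j+1)$\\
$\mathcal{H}(2d,q^2)$ & $2d+1$ & $2j+1$ & $d\ge 4t(j+1)$\\
$\cW(2d-1,q)$ & $2d$ & $2j$ & $d\ge 8t(2t+j+1)$\\
\bottomrule
\end{tabular}
\medskip
\caption{Ranks for which the $(d-j)$-spaces are halved with strength $t$}\label{tab}
\end{table}

Together these theorems decide the existence problem in large rank.

\begin{corollary}\label{iff}
A finite classical polar space of rank $d\ge 4t(4t+1)$ has a hemisystem of strength $t$ if and only if it is a hyperbolic quadric or its field has odd order.
\end{corollary}

The first hemisystem, in $\mathcal{H}(3,3^2)$, is due to Segre \cite{Segre}. Forty years later Cossidente and Penttila \cite{CP} found one in $\mathcal{H}(3,q^2)$ for each odd $q$. Bayens \cite{Bayens} isolated the group theory behind their example in his ``$AB$-Lemma'', and used it in Hermitian spaces of higher rank. Lansdown and Niemeyer \cite{LN} then applied the lemma to the parabolic quadrics of every rank. All of these results concern strength $1$.

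The interest in higher strength comes partly from the work of Vanhove \cite{Vanhove}, who showed that a hemisystem of strength $d-1$ in $\mathcal{H}(2d-1,q^2)$ would give a distance-regular graph with classical parameters. Kiermaier, Schmidt and Wassermann \cite{KSW} developed the general theory of designs in polar spaces, and found many of strength $2$ by computer. Wei{\ss} \cite{Weiss} proved by a probabilistic argument that nontrivial designs exist for every $t$. Her designs are sparse, and their blocks have dimension $O(\sqrt d)$, so they are not halvings and they do not consist of maximals.

Our starting point is the idea of Lansdown and Niemeyer \cite{LN}. They apply the $AB$-Lemma to a small orthogonal group which acts on a fixed nondegenerate subspace and centralises its perp, and whose order does not depend on the rank. A larger subspace gives a higher strength, but then the group fails to split some of its orbits. We therefore use several mutually orthogonal subspaces, and show that every member of $\cM_k$ is split by the group of at least one of them. The symplectic group has no subgroup of index two, so in that case we first view the space as a Hermitian space over $\mathbb{F}_{q^2}$. Subspaces that are close to being $\mathbb{F}_{q^2}$-linear are handled by the orthogonal groups, and the rest by small general linear groups.

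\section{Background}

Here we fix notation and state the form of the $AB$-Lemma that we need. Standard facts on forms and on polar spaces are in \cite{KL} and \cite[\S9.4]{BCN}. From now on $q$ is odd, unless we say otherwise.

\subsection{Orthogonal and Hermitian spaces}\label{sec:spaces}
We treat two situations together. In the first, $F=\Fq$ and $h$ is a nondegenerate symmetric bilinear form. In the second, $F=\mathbb{F}_{q^2}$ and $h$ is a nondegenerate Hermitian form, linear in its first argument. In both, $h$ is defined on an $F$-space $V$ of dimension $n$, and we put $\varepsilon=[F:\Fq]$. A vector $v$ is \emph{isotropic} if $h(v,v)=0$. A subspace all of whose vectors are isotropic is totally isotropic, and so has dimension at most $n/2$.

If $K$ is a totally isotropic $F$-subspace, then $K$ is the radical of $K^\perp$. We call
\[
\rho(K):=\dim (K^\perp/K)=n-2\dim K
\]
the \emph{corank} of $K$. The $F$-span of a subset $X$ of $V$ is denoted by $FX$.

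\subsection{Test spaces}
Fix $t\ge1$. A \emph{test space} is an $\Fq$-subspace $W$ of $V$, of dimension $2\varepsilon t$, on which $h$ takes values in $\Fq$ and restricts to a nondegenerate symmetric form of elliptic type. Thus $W$ has Witt index $\varepsilon t-1$.

The Gram matrix of an $\Fq$-basis of $W$ is invertible. Hence that basis is also an $F$-basis of $FW$, and $FW$ is nondegenerate. We let $\mathrm{O}(W)$ act $F$-linearly on $FW$ and trivially on $(FW)^\perp$. In this way it becomes a group of isometries of $h$.

\begin{lemma}\label{lem:exist}
The space $V$ contains $b$ mutually orthogonal test spaces if $n>2\varepsilon tb$. It also does so if $n=2\varepsilon tb$, provided that $V$ is Hermitian, or that $V$ is elliptic and $b$ is odd.
\end{lemma}

\begin{proof}
Let $Y$ be an orthogonal sum of $b$ elliptic $\Fq$-spaces of dimension $2\varepsilon t$. A nondegenerate orthogonal space embeds in every nondegenerate orthogonal space of larger dimension, and $Y$ is elliptic when $b$ is odd. This deals with $\varepsilon=1$. If $\varepsilon=2$, the form on $Y$ extends to a nondegenerate Hermitian form on $F\otimes Y$. This space embeds in every nondegenerate Hermitian space of at least the same dimension.
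\end{proof}

\subsection{The symplectic form of a Hermitian space}\label{sec:symp}
Let $F=\mathbb{F}_{q^2}$, let $V$ be Hermitian of dimension $d$, and fix $\iota\in F^*$ with $\iota^q=-\iota$. Write
\[
h(x,y)=\beta(x,y)+\iota\,\omega(x,y),\qquad \beta(x,y),\ \omega(x,y)\in\Fq .
\]
Then $\omega$ is a nondegenerate alternating form on the $2d$-dimensional $\Fq$-space $V$, and we take it as our model of $\cW(2d-1,q)$. Every isometry of $h$ preserves $\omega$. The $k$-spaces of $\cW(2d-1,q)$ are the $k$-dimensional $\Fq$-subspaces on which $h$ takes values in $\Fq$. The symbol $\perp$ refers to $h$, except in Lemma~\ref{lem:lift}.

\subsection{The $AB$-Lemma}
Call a subset $\cK$ of $\cM_k$ \emph{balanced} if it can be divided into two parts such that every $t$-space lies in equally many members of each. A disjoint union of balanced sets is balanced, so it suffices to partition $\cM_k$ into balanced sets. Building halvings from such pieces is a familiar strategy for ordinary designs \cite{AK} and for subspace designs \cite{BKKL}. Our pieces come from the following version of Bayens' lemma.

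\begin{lemma}[cf.\ {\cite[4.4.1]{Bayens}}]\label{lem:AB}
Let $A$ be a group of isometries of $\cP$ which leaves $\cK\subseteq\cM_k$ invariant, and let $B$ be a subgroup of index two in $A$. Suppose that
\begin{enumerate}
\item every $t$-space is fixed by some element of $A\setminus B$, and
\item no member of $\cK$ is fixed by an element of $A\setminus B$.
\end{enumerate}
Then every orbit of $A$ on $\cK$ is balanced, the two parts being orbits of $B$.
\end{lemma}

\begin{proof}
By (2), an $A$-orbit on $\cK$ is the union of two $B$-orbits, and every element of $A\setminus B$ interchanges them. Let $T$ be a $t$-space. An element of $A\setminus B$ fixing $T$ maps the members of the first $B$-orbit that contain $T$ bijectively onto those of the second.
\end{proof}

\section{Main result}

We begin with the orthogonal group of a test space, in the setting of Section~\ref{sec:spaces}. The first lemma will give condition (1) of the $AB$-Lemma.

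\begin{lemma}\label{lem:reflection}
Let $W$ be a test space and let $x_1,\dots,x_t\in V$. Then some element of $\mathrm{O}(W)\setminus\mathrm{SO}(W)$ fixes every $x_i$.
\end{lemma}

\begin{proof}
The equations $h(w,x_i)=0$ impose at most $\varepsilon t$ linear conditions over $\Fq$ on $w\in W$. Their solution space has dimension at least $\varepsilon t$, which exceeds the Witt index of $W$. It therefore contains a non-isotropic vector $w$. The reflection $x\mapsto x-2h(x,w)h(w,w)^{-1}w$ has the required properties.
\end{proof}

We say that a totally isotropic $F$-subspace $K$ \emph{passes} the test space $W$ if every vector of $FW\cap K^\perp$ is isotropic. This will give condition (2). A parity phenomenon of the same kind is known for self-dual codes \cite{GN}.

\begin{lemma}\label{lem:parity}
If $K$ passes $W$, then the stabiliser of $K$ in $\mathrm{O}(W)$ lies in $\mathrm{SO}(W)$.
\end{lemma}

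\begin{proof}
Suppose that $g\in\mathrm{O}(W)$ fixes $K$ and that $\det g=-1$. Let $E$ be the kernel of $(g+1)^n$ on $V$, and let $E'$ be its image, so that $V=E\oplus E'$. For $x\in V$ and $y\in E$ we have
\[
h\big((g+1)^nx,y\big)=h\big(x,(g^{-1}+1)^ny\big)=0 .
\]
Hence $E'=E^\perp$ and $E$ is nondegenerate. Since $q$ is odd, $g-1$ is invertible on $E$, and so $E\subseteq (g-1)V\subseteq FW$.

The eigenvalues of an orthogonal transformation, other than $\pm1$, occur in pairs $\lambda,\lambda^{-1}$ of equal multiplicity. Thus $\det g=(-1)^{\dim E}$, and $\dim E$ is odd. The totally isotropic subspace $K\cap E$ therefore has dimension less than $\frac12\dim E$. Its perp in $E$ has dimension greater than $\frac12\dim E$, and so contains a non-isotropic vector $y$.

As $K$ is $g$-invariant, $K=(K\cap E)\oplus(K\cap E')$. It follows that $y\in FW\cap K^\perp$, contrary to the assumption that $K$ passes $W$.
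\end{proof}

\begin{lemma}\label{lem:pigeon}
Let $W_1,\dots,W_b$ be mutually orthogonal test spaces, and let $K$ be a totally isotropic $F$-subspace with $\rho(K)<b$. Then $K$ passes some $W_i$. The least such index, which we denote by $i(K)$, satisfies $i(K^g)=i(K)$ for all $g\in\mathrm{O}(W_1)\times\dots\times\mathrm{O}(W_b)$.
\end{lemma}

\begin{proof}
Suppose that $K$ passes none of them, and choose a non-isotropic vector $y_i\in FW_i\cap K^\perp$ for each $i$. These vectors are mutually orthogonal, so they span a nondegenerate $b$-dimensional subspace of $K^\perp$. Such a subspace meets the radical $K$ trivially, and so $b\le\rho(K)$, a contradiction.

For the last claim, note that $g$ stabilises each $FW_i$. It therefore maps $FW_i\cap K^\perp$ isometrically onto $FW_i\cap (K^g)^\perp$.
\end{proof}

\begin{corollary}\label{cor:OH}
Let $\cP$ be one of the first five spaces in Table~\ref{tab}, with $d$ satisfying the stated bound. Then $\cM_k$ is a disjoint union of balanced sets, each an orbit of the orthogonal group of a test space.
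\end{corollary}

\begin{proof}
Every $k$-space has corank $n-2k$. Put $b=n-2k+1$. The bounds in the table say that $n\ge2\varepsilon tb$, with strict inequality in the hyperbolic case. In the parabolic case the inequality is strict because $n$ is odd, and in the elliptic case $b$ is odd. So Lemma~\ref{lem:exist} provides mutually orthogonal test spaces $W_1,\dots,W_b$.

By Lemma~\ref{lem:pigeon}, the sets $\cK_i=\{K\in\cM_k: i(K)=i\}$ partition $\cM_k$, and $\cK_i$ is invariant under $\mathrm{O}(W_i)$. Apply Lemma~\ref{lem:AB} to $\cK_i$ with $A=\mathrm{O}(W_i)$ and $B=\mathrm{SO}(W_i)$. Its two conditions hold by Lemmas~\ref{lem:reflection} and~\ref{lem:parity}.
\end{proof}

We now turn to $\cW(2d-1,q)$, using the model of Section~\ref{sec:symp}. Let $k=d-j$. To a $k$-space $K$ we attach the $F$-subspaces
\[
K_0=K\cap\iota K,\qquad C=FK=K+\iota K,\qquad R=C\cap C^\perp,
\]
and the number $s(K)=\dim_F(C/R)$. Thus $s(K)$ is the rank of $h$ on $C$. It depends only on $C$, and it is preserved by the isometries of $h$.

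\begin{lemma}\label{lem:structure}
Let $K$ be a $k$-space of $\cW(2d-1,q)$.
\begin{enumerate}
\item $K_0$ is totally isotropic for $h$, and $\rho(K_0)\le s(K)+2j$.
\item An $\Fq$-basis of the image of $K$ in $C/R$ is an $F$-basis of $C/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in K_0$ and $y\in K$. Both $h(x,y)$ and $h(\iota x,y)=\iota h(x,y)$ lie in $\Fq$, so $h(x,y)=0$. In particular, $K_0$ is totally isotropic. Put $a=\dim_FK_0$. Then $\dim_FC=k-a$, and $\dim_FR\le\dim_FC^\perp=d-k+a$. Hence
\[
s(K)\ge 2k-2a-d=\rho(K_0)-2j ,
\]
which proves (1).

Let $\overline K$ be the image of $K$ in $C/R$. It spans $C/R$ over $F$, and $h$ takes values in $\Fq$ on it. By the argument above, $\overline K\cap\iota\overline K$ is orthogonal to $\overline K$. It is therefore zero, because $C/R$ is nondegenerate. So $C/R=\overline K\oplus\iota\overline K$, and (2) follows.
\end{proof}

We consider small and large values of $s(K)$ separately.

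\begin{lemma}\label{lem:small}
Suppose that $d\ge 4t(4t+2j+2)$, or that $d$ is even and $d\ge4t(4t+2j+1)$. Then $\{K\in\cM_k: s(K)\le 4t+1\}$ is a disjoint union of balanced sets, each an orbit of the orthogonal group of a test space.
\end{lemma}

\begin{proof}
Put $b=4t+2j+2$ in the first case and $b=4t+2j+1$ in the second. By Lemma~\ref{lem:exist}, the Hermitian space $V$ contains mutually orthogonal test spaces $W_1,\dots,W_b$.

Let $s(K)\le4t+1$. By Lemma~\ref{lem:structure}(1) we have $\rho(K_0)\le 4t+2j+1$, and also $\rho(K_0)\equiv d\pmod 2$. Thus $\rho(K_0)<b$ in both cases. By Lemma~\ref{lem:pigeon}, the sets
\[
\cK_i=\{K\in\cM_k: s(K)\le4t+1,\ i(K_0)=i\}
\]
partition the given set, and $\cK_i$ is invariant under $A=\mathrm{O}(W_i)$. Put $B=\mathrm{SO}(W_i)$.

A $t$-space is spanned over $\Fq$ by $t$ vectors, so Lemma~\ref{lem:reflection} gives condition (1) of Lemma~\ref{lem:AB}. An element of $A$ fixing $K\in\cK_i$ is $F$-linear, and so also fixes $K_0$. It lies in $B$ by Lemma~\ref{lem:parity}, which gives condition (2).
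\end{proof}

Now fix an $F$-subspace $C$ on which $h$ has rank at least $4t+2$, and put
\[
\cK_C=\{K\in\cM_k: FK=C\}.
\]
A complement to the radical $R$ of $C$ has Witt index at least $2t+1$. We may therefore choose totally isotropic $F$-subspaces $L$ and $L'$ of $C$, each of dimension $2t+1$, such that $L\oplus L'$ is nondegenerate.

Let $A_C$ be the group of isometries of $h$ that stabilise $L$ and $L'$ and act trivially on $(L\oplus L')^\perp$. Restriction to $L$ is an isomorphism $A_C\to\mathrm{GL}_{2t+1}(q^2)$. With respect to dual bases, an element with matrix $X$ on $L$ has matrix $\overline X^{-T}$ on $L'$, where the bar raises each entry to the power $q$. Put
\[
B_C=\{g\in A_C:\det(g|_L)\text{ is a square in }F\},
\]
a subgroup of index two. Since $(g-1)V\subseteq L\oplus L'\subseteq C$ for all $g\in A_C$, the group $A_C$ stabilises $C$ and acts on $\cK_C$.

\begin{lemma}\label{lem:fixT}
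Every $t$-space of $\cW(2d-1,q)$ is fixed by an element of $A_C\setminus B_C$.
\end{lemma}

\begin{proof}
Let $T$ be a $t$-space. Both $L\cap T^\perp$ and $L'\cap T^\perp$ have $F$-dimension at least $t+1$. The form $h$ pairs $L$ with $L'$ nondegenerately, and $2(t+1)>\dim L$. So there are $v\in L\cap T^\perp$ and $v'\in L'\cap T^\perp$ with $h(v,v')\neq0$.

Let $\alpha$ be a nonsquare of $F$. Define an isometry $g$ by $v\mapsto\alpha v$ and $v'\mapsto\alpha^{-q}v'$, with $g$ trivial on $\langle v,v'\rangle^\perp$. We have $L=\langle v\rangle\oplus(L\cap\langle v,v'\rangle^\perp)$, and similarly for $L'$. Hence $g\in A_C$ and $\det(g|_L)=\alpha$. Finally, $g$ fixes $T$ because $T\subseteq\langle v,v'\rangle^\perp$.
\end{proof}

\begin{lemma}\label{lem:fixK}
If $g\in A_C$ fixes some $K\in\cK_C$, then $g\in B_C$.
\end{lemma}

\begin{proof}
For a nonzero element $\lambda$ of the algebraic closure of $\Fq$, let $\mu(\lambda)$ be its multiplicity as an eigenvalue of $g|_L$. As $g|_L$ is defined over $F$, we have $\mu(\lambda^{q^2})=\mu(\lambda)$. The multiplicity of $\lambda$ as an eigenvalue of $g|_{L'}$ is then $\mu(\lambda^{-q})$.

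The space $C/R$ is the direct sum of the images of $L$ and $L'$ and a subspace on which $g$ is trivial. So for $\lambda\ne1$, the multiplicity of $\lambda$ as an eigenvalue on $C/R$ is $\mu(\lambda)+\mu(\lambda^{-q})$. By Lemma~\ref{lem:structure}(2), the action of $g$ on $C/R$ has a matrix with entries in $\Fq$. Hence $\lambda$ and $\lambda^q$ have the same multiplicity on $C/R$, that is,
\[
\mu(\lambda)+\mu(\lambda^{-q})=\mu(\lambda^q)+\mu(\lambda^{-1}).
\]
Put $\nu(\lambda)=\mu(\lambda)-\mu(\lambda^q)$. The last equation says that $\nu(\lambda)=\nu(\lambda^{-1})$, and clearly $\nu(1)=\nu(-1)=0$. Therefore $\prod_\lambda\lambda^{\nu(\lambda)}=1$.

On the other hand, let $\delta=\det(g|_L)\in F$. Then $\prod_\lambda\lambda^{\mu(\lambda)}=\delta$ and $\prod_\lambda\lambda^{\mu(\lambda^q)}=\delta^q$. Thus $\delta=\delta^q$, and $\delta\in\Fq$. Every element of $\Fq$ is a square in $F$, so $g\in B_C$.
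\end{proof}

The sets $\cK_C$ partition the $k$-spaces with $s(K)\ge4t+2$. Lemmas~\ref{lem:AB}, \ref{lem:fixT} and~\ref{lem:fixK} therefore give the following.

\begin{corollary}\label{cor:large}
The set $\{K\in\cM_k: s(K)\ge4t+2\}$ is a disjoint union of balanced sets, each an orbit of one of the groups $A_C$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{general}]
In the first five cases we use Corollary~\ref{cor:OH}, and in the symplectic case we use Lemma~\ref{lem:small} and Corollary~\ref{cor:large}. They partition $\cM_k$ into balanced orbits of groups isomorphic to $\mathrm{O}^-_{2t}(q)$, $\mathrm{O}^-_{4t}(q)$ or $\mathrm{GL}_{2t+1}(q^2)$. Each of these groups has order less than $q^{2(2t+1)^2}$, so there are at least $c|\cM_k|$ orbits. Choosing one of the two parts of each orbit, in any way, gives a halving of strength $t$.
\end{proof}

To obtain the bound in Theorem~\ref{main} for odd $d$, we raise the rank of a hemisystem by one. In the next lemma $\perp$ refers to the symplectic form.

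\begin{lemma}\label{lem:lift}
If $\cW(2d-1,q)$ has a hemisystem of strength $t$, then so does $\cW(2d+1,q)$.
\end{lemma}

\begin{proof}
Let $P$ be a point of $\cW(2d+1,q)$, and let $H$ be a hemisystem of strength $t$ in $P^\perp/P$. For a totally isotropic subspace $X$, put $X'=((X\cap P^\perp)+P)/P$. If $M$ is a maximal, then $M'$ is a maximal of $P^\perp/P$. We claim that $\{M: M'\in H\}$ is a hemisystem of strength $t$.

Let $T$ be a $t$-space. Then $T'$ has dimension $t$ or $t-1$. In either case exactly half of the maximals on $T'$ belong to $H$; in the second case this follows by double counting over the $t$-spaces on $T'$. If $T\subseteq M$, then $T'\subseteq M'$.

Let $Z$ be a complement to the radical of $(T+P)^\perp$. It maps isomorphically onto $T'^\perp/T'$. The group $\mathrm{Sp}(Z)$, acting trivially on $Z^\perp$, fixes $T$ and $P$ and is transitive on the maximals of $P^\perp/P$ that contain $T'$. Each of these maximals is therefore equal to $M'$ for the same number of maximals $M$ on $T$. The claim follows.
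\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $d=4t(4t+1)$, which is even, apply Lemma~\ref{lem:small} and Corollary~\ref{cor:large} with $j=0$. Lemma~\ref{lem:lift} then gives all larger $d$. For $t=1$ we may start from $d=2$ instead. Indeed, a hemisystem of $\cW(3,q)$ is dual to a $\frac{q+1}{2}$-ovoid of $\mathcal{Q}(4,q)$, and these exist for all odd $q$ by \cite{CP}; see also \cite[\S3]{CMPS}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{iff}]
For odd $q$, existence follows from Theorem~\ref{main} and from Theorem~\ref{general} with $j=0$. In a hyperbolic quadric of any order, either family of maximals will do. In every other polar space, the number of maximals on a $t$-space is a product of factors $q^m+1$ with $m\ge1$. This number is odd when $q$ is even.
\end{proof}

\section{Concluding Remarks}

The case $t=1$, $j=0$ of Corollary~\ref{cor:OH} is close to several earlier constructions. For $\mathcal{H}(3,q^2)$ there is a single test space, and we recover the group $\mathrm{O}^-_4(q)$ of \cite{CP}. For $\mathcal{Q}^-(5,q)$ the test spaces are three mutually orthogonal external lines, which is also the configuration behind the hemisystems in \cite{CMPS}. As in \cite{LN}, the groups we use do not grow with the rank. The difference is that each group is responsible for only part of $\cM_k$, so the resulting halving need not admit any of them.

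When $q\equiv3\pmod4$, the bound in Theorem~\ref{main} improves to $d\ge4t(2t+1)$. In this case we can replace $A_C$ by the unitary group of a nondegenerate $(2t+1)$-dimensional subspace $Z$ of $C$. We replace $B_C$ by the elements whose determinant is a square in the group of $(q+1)$-th roots of unity. An element fixing a member of $\cK_C$ has determinant $\pm1$ by Lemma~\ref{lem:structure}(2), and $-1$ is such a square. For each $t$-space $T$, the subspace $Z\cap T^\perp$ has dimension at least $t+1$, and so contains a non-isotropic vector. A unitary reflection in that vector gives condition (1) of Lemma~\ref{lem:AB}. Only the maximals with $s(K)\le 2t$ remain, and $2t+1$ test spaces suffice for them.

The quadratic dependence on $t$ arises because we need about $4t$ test spaces, each of dimension $4t$. We have not found an explicit construction with $d$ linear in $t$. We finish by showing, non-constructively, that the true order of growth is linear. Following Wei{\ss} \cite{Weiss}, we use a theorem of Kuperberg, Lovett and Peled \cite[Theorem 2.4]{KLP}, of which the following is a special case.

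Let $X$ be a finite set. Let $\Lambda\le\mathbb{Q}^X$ be spanned by $0$--$1$ functions, contain the constants, and be invariant under a transitive group of permutations of $X$. Suppose that $\Lambda^\perp$ is spanned by integer vectors of $\ell_1$-norm at most $\gamma$, and that $\alpha-\frac12\mathbf 1\in\Lambda^\perp$ for some $\alpha\in\mathbb{Z}^X$. If
\begin{equation}\label{eq:KLP}
\tfrac12|X|\ge c_0\,\gamma^2(\dim\Lambda)^6\log^6(2\gamma\dim\Lambda),
\end{equation}
where $c_0$ is an absolute constant, then $\alpha$ can be chosen to be a $0$--$1$ vector.

\begin{proposition}
There is an absolute constant $d_0$ such that $\cW(2d-1,q)$ has a hemisystem of strength $t$ whenever $q$ is odd and $d\ge\max(26t,d_0)$.
\end{proposition}

\begin{proof}
Let $X=\cM_d$ and $G=\mathrm{Sp}_{2d}(q)$. Let $\Lambda$ be spanned by the indicator functions of the sets of maximals on a $t$-space. Fix a maximal $M_0$ and a flag of subspaces $Z_m\le M_0$, where $Z_m$ has codimension $m$ in $M_0$. For $m\ge1$ put
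\[
v_m(M)=\begin{cases}(-q)^{\dim(M\cap M_0)-(d-m)}&\text{if }Z_m\subseteq M,\\ 0&\text{otherwise.}\end{cases}
\]
Among the $q+1$ maximals on a $(d-1)$-space, one meets $M_0$ in a dimension one greater than the others do. So $v_m$ sums to zero over the maximals on any $(d-1)$-space containing $Z_m$. By double counting, it also sums to zero over the maximals on any smaller totally isotropic subspace containing $Z_m$. It follows that $v_m\in\Lambda^\perp$ for $m>t$. All entries of $v_d$ are odd, so we may take $\alpha=\frac12(\mathbf 1+v_d)$.

Let $Y$ be the span of the $G$-images of $v_{t+1}$. We claim that $Y=\Lambda^\perp$. The action of $G$ on the dual polar graph is distance-transitive. Hence the $d+1$ eigenspaces of the graph are pairwise non-isomorphic irreducible modules, and each contains a unique line of vectors fixed by $G_{M_0}$. The same holds for the graph on the maximals containing $Z_m$.

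The vanishing sums above show that $v_m$ is an eigenvector of the latter graph. Its inner product with $v_{m-1}$ is $-q\|v_{m-1}\|^2\ne0$. So $v_m$ lies in the span of the images of $v_{m-1}$ under the stabiliser of $Z_m$. Therefore $v_{t+1},\dots,v_d\in Y$.

The average of $v_m$ over $G_{M_0}$ is nonzero at distance $m$ from $M_0$ and zero at greater distances. These averages are thus independent, and $Y$ contains at least $d-t$ eigenspaces. For $0\le i\le t$, the number of $i$-spaces in $M\cap M_0$, as a function of $M$, lies in $\Lambda$. These functions are independent and fixed by $G_{M_0}$, so $\Lambda$ contains at least $t+1$ eigenspaces. This proves the claim.

We may therefore take
\[
\gamma=\|v_{t+1}\|_1\le q^{t+1}\prod_{i=1}^{t+1}(q^i+1)\le q^{7t^2}.
\]
Also $\dim\Lambda\le q^{2dt}$ and $|X|\ge q^{d^2/2}$. For $d\ge26t$ we obtain $\gamma^2(\dim\Lambda)^6\le q^{14t^2+12dt}\le q^{0.49d^2}$. Hence \eqref{eq:KLP} holds once $d$ exceeds an absolute constant, and the resulting $0$--$1$ vector is the indicator function of a hemisystem of strength $t$.
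\end{proof}

We do not know the least rank in which a symplectic hemisystem of strength $t$ exists, even for $t=2$.

\end{document}
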